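\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathrm{E}}
\newcommand{\DD}{\mathbf{D}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{property}{Property}

\begin{document}

\title{\textbf{On Bayesian Oracle Properties without Empirical Processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jiang and Li established four oracle properties of a quasi-posterior under cubic root asymptotics, for an inverse temperature between $n^{2/5}$ and $n^{2/3}$. Their argument rests on a functional central limit theorem and on expansions of Laplace type estimators due to Jun, Pinkse and Wan. We give a short self-contained proof. It uses an elementary exponential inequality at each fixed parameter value, Fubini's theorem, and the Lindeberg theorem for one scalar sum. The equicontinuity and entropy conditions of the original theorem are not needed, and no bias has to be computed. We also make precise the positivity condition on the limiting covariance kernel, and show that the mean oracle property is false if this condition is read pointwise.
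\end{abstract}

MSC2010 Classification Codes: 62E99, 62F15.

\section{Introduction}

Following \citet{fl01}, a procedure is said to have an \emph{oracle property} if, in large samples, it loses nothing by not being told the true model. \citet{jl19} formulated Bayesian versions of this idea for model averaging, for model selection and for the posterior mean. The central result among their four theorems is Theorem 3, which establishes all of these properties for criteria with cubic root asymptotics, such as the maximum score criterion of \citet{m75}. The purpose of this paper is to prove that theorem by elementary means. Their other three theorems take a few lines each, and we include proofs of them as well.

We begin with the notation. The data $\DD$ have sample size $n$. The candidate models $M_j$, one of which is the true model $M^*$, have prior probabilities $\pi(M_j)$. Model $M_j$ carries a prior $\Pi(\cdot|M_j)$ on a subset $\Theta_j$ of the parameter space $\Theta$. An empirical risk $R_n$ and an inverse temperature $\lambda=\lambda_n>0$ define the \emph{quasi-posterior}
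\begin{equation}\label{post}
\Pi(d\theta,M_j|\DD)\propto e^{-\lambda R_n(\theta)}\,\Pi(d\theta|M_j)\,\pi(M_j).
\end{equation}
The population counterpart of $R_n$ is the theoretical risk $R$.

\subsection{The known proof needs uniform control of the empirical risk}

In cubic root problems $R_n$ is typically discontinuous, so Laplace's method does not apply to it directly. Jiang and Li deal with this by importing three results from \citet{jpw15}:
\begin{enumerate}
\item weak convergence of the localized process $R_n-R$ to a Gaussian process (Lemma B.2 there);
\item a linear growth bound for this process, uniform over the whole space (Lemma B.6);
\item a Laplace expansion, together with a normal limit for the posterior mean whose bias must be shown to be negligible (the proof of Theorem 1(iii)).
\end{enumerate}
The third is applied to every model containing $M^*$, and a separate stochastic argument handles the remaining models. To our knowledge this is the only proof in the literature.

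\subsection{Two observations make the proof elementary}

\noindent 1. \emph{On uniformity:} A posterior is a ratio of integrals, so a bound on the expectation of the integrand at each fixed $\theta$ can be integrated. The integrand $e^{-\lambda R_n(\theta)}$ need not have a finite expectation. However, a self-normalized exponential inequality bounds its expectation on a likely event, and this event involves only the envelope of the loss, so it is the same for all $\theta$. The resulting estimate (Proposition \ref{key}) is the only stochastic bound we need, and it covers all incorrect models at once.

\medskip
\noindent 2. \emph{On the posterior mean:} The crudest use of this estimate shows that model averaging moves the posterior mean by $O_p(1/\lambda)$. The oracle mean fluctuates on the scale $n^{-1/2}\lambda^{1/4}$, which dominates $1/\lambda$ exactly when $\lambda$ grows faster than $n^{2/5}$. So no expansion is needed in any model other than $M^*$. In $M^*$ we only have to show that the error is not too small, and a nonrandom bias cannot cancel a random fluctuation. The bias therefore never has to be evaluated.

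\subsection{Related works}

The properties and the theorems proved here are those of \citet{jl19}. The localization, and the idea of linearizing the quasi-likelihood in the noise, are from \citet{jpw15}; the underlying cubic root theory is due to \citet{kp90}.

The exponential inequality we use is an uncentered variant, with cruder constants, of Lemma B.1 in \citet{bt08}. Integrating such an inequality against a prior is a standard PAC-Bayesian device, which \citet{hg23} apply to the Bercu--Touati inequality to obtain generalization bounds. The study of Bayes estimators through pointwise moment bounds goes back to \citet{ih81}, and \citet{sm23} obtain concentration rates for Gibbs posteriors from assumed exponential moments. Our contribution is to use this device for the Taylor remainders of the quasi-likelihood, and to combine it with the second observation above.

Other approximations to quasi-posteriors require more regularity of the empirical risk. \citet{m21} assumes a local quadratic representation, and \citet{zt26} assume Lipschitz losses and a covering number bound.

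\subsection{Organization of the paper}

Section 2 recalls the oracle properties. Section 3 states the basic estimate, Section 4 the cubic root theorem, and Section 5 the result on partial identification. Section 6 is a short discussion. Section 7 contains all proofs and a counterexample.

We write $a_n\prec b_n$ if $a_n/b_n\to0$, and $I(\cdot)$ for an indicator. The letter $C$ denotes a constant that may change from line to line. The symbols $P$, $\E$, $o_p$ and $O_p$ refer to the distribution of the data, except that $\E(\theta|\DD)$ and $\E(\theta|M^*,\DD)$ are means under \eqref{post}.

\section{Bayesian Oracle Properties}

Let $\widehat M$ be any model of largest posterior probability (a MAP model), and let $\theta^*$ be the true parameter. The suprema below are over measurable sets.

\begin{property}[Model selection consistency]\label{O1}
$1-\pi(M^*|\DD)=o_p(1)$.
\end{property}
\begin{property}[Oracle property for model averaging]\label{O2}
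$\sup_A|\Pi(A|\DD)-\Pi(A|M^*,\DD)|=o_p(1)$.
\end{property}
\begin{property}[Oracle property for MAP selection]\label{O3}
$\sup_A|\Pi(A|\widehat M,\DD)-\Pi(A|M^*,\DD)|=o_p(1)$.
\end{property}
\begin{property}[Mean oracle property]\label{O4}
$\|\E(\theta|\DD)-\E(\theta|M^*,\DD)\|=o_p(1)\cdot\|\E(\theta|M^*,\DD)-\theta^*\|$.
\end{property}

The first property controls the next two, for any countable collection of models.

\begin{thm}[\citealp{jl19}, Theorems 1 and 2]\label{mix}
Property \ref{O1} implies Properties \ref{O2} and \ref{O3}.
\end{thm}

\section{Quasi-posterior with General Risk}\label{general}

In this section and the next, $\DD=\{D_1,\ldots,D_n\}$ is an i.i.d.\ sample, $\Theta\subseteq\mathbb R^p$, and
\[
R_n(\theta)=\frac1n\sum_{i=1}^n g(D_i,\theta),\qquad R(\theta)=\E g(D_1,\theta),
\]
for a jointly measurable loss $g$. Subtracting $g(D_i,\theta^*)$ from the loss does not change \eqref{post}, so we take $g(\cdot,\theta^*)=0$. Put
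\[
t=\sqrt\lambda\,(\theta-\theta^*),\qquad \delta=\lambda^{3/4}n^{-1/2},\qquad W(\theta)=\lambda\,[R(\theta)-R_n(\theta)].
\]
Then $e^{-\lambda R_n}=e^{W}e^{-\lambda R}$. The following proposition says that, inside an integral, the noise factor $e^W$ can be expanded as though $W$ were of size $\delta$. Write
\[
r_0(w)=e^w,\qquad r_1(w)=e^w-1,\qquad r_2(w)=e^w-1-w.
\]

\begin{prop}\label{key}
Suppose that $\delta\to0$, and that there are a constant $c>0$ and functions $G_n$ with $\sup_n\E G_n^2(D_1)<\infty$ such that, almost surely, for all $\theta\in\Theta$,
\[
\lambda R(\theta)\ge 3c\|t\|^2,\qquad |g(D_1,\theta)|\le\lambda^{-1/4}(1+\|t\|)\,G_n(D_1).
\]
Then for any nonrandom finite measures $\nu=\nu_n$ on $\Theta$ and for $k=0,1,2$,
\begin{equation}\label{keybound}
\int(1+\|t\|)\,|r_k(W)|\,e^{-\lambda R}\,d\nu=O_p(\delta^k)\int e^{-c\|t\|^2}d\nu .
\end{equation}
\end{prop}

We will use $k=0$ for the incorrect models, $k=1$ for the normalizing constant of the true model, and $k=2$ for its mean.

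\section{Cubic Root Asymptotics}\label{cubic}

The dimension $p$ is fixed. The models are the $2^p-1$ nonzero coordinate subspaces $M_j$ of $\mathbb R^p$, with $d_j=\dim M_j$ and $\Theta_j=\Theta\cap M_j$. The prior $\Pi(\cdot|M_j)$ has a density $\pi(\theta|M_j)$ with respect to Lebesgue measure on $M_j$. The true model $M^*$, of dimension $d^*\geq1$, is spanned by the coordinates in which $\theta^*$ is nonzero. Each condition below is labeled by the condition of \citet{jl19} from which it is taken.

\begin{itemize}
\item[(C1)] $\Theta$ is compact and has $\theta^*$ in its interior. The nonzero coordinates of $\theta^*$ have absolute value at least $c_\theta>0$.
\item[(C2)] $\theta^*$ is the only minimizer of $R$ on $\Theta$.
\item[(C3)] $R$ is continuous on $\Theta$ and twice continuously differentiable near $\theta^*$. Its Hessian $V$ at $\theta^*$ is positive definite.
\item[(C4)] The limit $H(t,s)=\lim_{a\to\infty}a\,\E[g(D_1,\theta^*+t/a)\,g(D_1,\theta^*+s/a)]$ exists. It is a positive kernel, at least to the extent that the matrix
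\[
\mathcal V=\int_{M^*}\!\int_{M^*}ts^\top H(t,s)\,e^{-(t^\top Vt+s^\top Vs)/2}\,dt\,ds
\]
is not zero.
\item[(C5)] The densities $\pi(\theta|M_j)$ are bounded, $\pi(\theta|M^*)$ is continuous and positive at $\theta^*$, and $\pi(M^*)$ is bounded away from zero.
\item[(C6)] (a) The functions $g^\circ(D_1,t)=\lambda^{1/4}g(D_1,\theta^*+t/\sqrt\lambda)/(1+\|t\|)$ have an envelope $G_n(D_1)$ with $\sup_n\E G_n^2(D_1)<\infty$.\\
(b) $\E[G_n^2(D_1)\,I(G_n(D_1)>\eta\sqrt n)]\to0$ for every $\eta>0$.
\end{itemize}

Jiang and Li assume more in (C3) and (C5), namely three derivatives of $R$ and differentiable priors. They write the envelope without the index $n$, a case that (C6) includes. They also impose two further conditions, which we omit: (C7), asymptotic uniform $L_2$-equicontinuity of $t\mapsto g^\circ(\cdot,t)$, and (C8), a uniform entropy integral condition on these functions.

Condition (C4) needs a comment. The original wording is that $H$ is ``always positive''. The only use of this in the original proof is to assert that the limiting covariance matrix of the posterior mean is nondegenerate in every model containing $M^*$. For $M^*$ that matrix is a positive multiple of $\mathcal V$. We adopt this meaning of positivity, and require only $\mathcal V\ne0$. Positivity of the individual values $H(t,s)$ cannot serve instead. It never holds at $t=0$, and Section \ref{pitfall} shows that Property \ref{O4} can fail when it holds for all nonzero $t$ and $s$.

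\begin{thm}[\citealp{jl19}, Theorem 3, under weaker conditions]\label{main}
\leavevmode
\begin{itemize}
\item[(i)] Assume (C1)--(C3), (C5), (C6a) and $1\prec\lambda\prec n^{2/3}$. Then
\[
1-\pi(M^*|\DD)=O_p(\lambda^{-1/2}),\qquad \|\E(\theta|\DD)-\E(\theta|M^*,\DD)\|=O_p(\lambda^{-1}),
\]
and Properties \ref{O1}, \ref{O2} and \ref{O3} hold.
\item[(ii)] Assume (C1)--(C6) and $n^{2/5}\prec\lambda\prec n^{2/3}$. Then Property \ref{O4} holds as well.
\end{itemize}
\end{thm}

Each restriction on $\lambda$ enters the proof once. The upper one says that $\delta\to0$, and the lower one says that $\lambda^{-1/2}\prec\delta$.

\section{Partial Identification}

We return to the general form \eqref{post} and allow $R$ to have many minimizers. Let $R_0=\inf_\Theta R$. Call $M_j$ \emph{compatible} if $\inf_{\Theta_j}R=R_0$, and let $M^*$ now stand for the collection of all compatible models. Let $\Pi$ denote the overall prior, and assume the following.
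\begin{itemize}
\item[(A1)] $\lambda\to\infty$.
\item[(A2)] $\Delta_n=\sup_\Theta|R_n-R|=o_p(1)$.
\item[(A3)] $\Pi(R<R_0+a)>0$ for every $a>0$.
\item[(A4)] For some constant $\gamma>0$, we have $R\ge R_0+\gamma$ on every incompatible model.
\end{itemize}

\begin{thm}[\citealp{jl19}, Theorem 4]\label{partial}
Under (A1)--(A4), Properties \ref{O1} and \ref{O2} hold.
\end{thm}

The original proof passes through an auxiliary limiting posterior. The classical comparison of numerator and denominator (\citealp{s65}; see also \citealp{m21}, Section 2) gives the result directly.

\section{Discussion}

Entropy conditions are natural for the minimizer of $R_n$, which responds to the value of the noise at a single point. A quasi-posterior with $\lambda\prec n^{2/3}$ averages the noise, and its oracle properties depend only on an envelope and on the covariance kernel. The kernel matters only because Property \ref{O4} has the oracle error on its right-hand side. Without (C4), Theorem \ref{main}(i) still shows that the two posterior means differ by $o_p(n^{-1/2}\lambda^{1/4})$ whenever $n^{2/5}\prec\lambda\prec n^{2/3}$. Since we leave the bias unevaluated, we make no claim about the centering of the limiting distribution of the posterior mean. That question is separate from the oracle properties and is treated by \citet{jpw15}.

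\section{Technical Details}

\subsection{Proof of the proposition}

\begin{proof}[Proof of Proposition \ref{key}]
For all real $x$ we have $e^{x-x^2}\le1+x+x^2$. Indeed, $e^x\le 1+x+x^2$ for $x\le1$, and the left side is below $1$ for $x>1$. A square integrable $X$ therefore satisfies $\E e^{X-X^2}\le e^{\E X+\E X^2}$. For independent square integrable $X_i$ it follows that
\begin{equation}\label{selfnorm}
\E\exp\Big\{\sum_{i=1}^n(X_i-\E X_i)-\sum_{i=1}^n(X_i^2+\E X_i^2)\Big\}\le1 .
\end{equation}

Fix $K\ge1$, and take $n$ so large that $\epsilon=K\delta\le1$. Below, $C$ does not depend on $K$ or $n$. By Markov's inequality, the event
\[
B=\Big\{\frac1n\sum_{i=1}^n\big[G_n^2(D_i)+\E G_n^2(D_i)\big]\le\frac{cK^2}{2}\Big\}
\]
satisfies $P(B^c)\le C/K^2$. For fixed $\theta$ and each choice of sign, apply \eqref{selfnorm} to $X_i=\pm\lambda g(D_i,\theta)/(n\epsilon)$. The first sum equals $\mp W(\theta)/\epsilon$. Since $|X_i|\le(1+\|t\|)G_n(D_i)/(K\sqrt n)$, on $B$ the second sum is at most $c(1+\|t\|)^2/2\le c+c\|t\|^2$. Adding the two inequalities gives
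\begin{equation}\label{pointwise}
\E\big[I(B)\,e^{|W(\theta)|/\epsilon}\big]\le2e^{c+c\|t\|^2}.
\end{equation}

Because $\epsilon\le1$, we have $|r_k(w)|\le\sum_{l\ge k}|w|^l/l!\le\epsilon^ke^{|w|/\epsilon}$. Let $J$ be the left side of \eqref{keybound}, and let $m=\int e^{-c\|t\|^2}d\nu$. Fubini's theorem, \eqref{pointwise} and $\lambda R\ge3c\|t\|^2$ yield
\[
\E[I(B)J]\le2e^c\epsilon^k\int(1+\|t\|)e^{-2c\|t\|^2}d\nu\le CK^k\delta^km .
\]
Hence $P(J>K^{k+1}\delta^km)\le C/K^2+C/K$ for all large $n$. As $K$ is arbitrary, this proves \eqref{keybound}.
\end{proof}

\subsection{Proof of theorems}

\begin{proof}[Proof of Theorem \ref{mix}]
As Jiang and Li observed, $\Pi(\cdot|\DD)$ is a mixture that gives weight $\pi(M^*|\DD)$ to $\Pi(\cdot|M^*,\DD)$. The distance in Property \ref{O2} is thus at most $1-\pi(M^*|\DD)$. The distance in Property \ref{O3} is zero as soon as $\pi(M^*|\DD)>1/2$, since then $\widehat M=M^*$.
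\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (C1)--(C3), the ratio $R(\theta)/\|\theta-\theta^*\|^2$ lies between two positive constants. This follows from Taylor's formula near $\theta^*$ and from compactness elsewhere. Thus $3c\|t\|^2\le\lambda R(\theta)\le C\|t\|^2$ on $\Theta$ for some $c>0$. With (C6a) and $\delta\to0$, Proposition \ref{key} applies.

Split the rescaled prior into its true and incorrect parts,
\[
\nu_0=\lambda^{d^*/2}\,\Pi(\cdot|M^*),\qquad \nu_1=\lambda^{d^*/2}\sum_{M_j\ne M^*}\frac{\pi(M_j)}{\pi(M^*)}\,\Pi(\cdot|M_j),
\]
and put $Z_l=\int e^We^{-\lambda R}d\nu_l$ and $N_l=\int t\,e^We^{-\lambda R}d\nu_l$ for $l=0,1$. Then
\begin{equation}\label{ratios}
\begin{gathered}
1-\pi(M^*|\DD)=\frac{Z_1}{Z_0+Z_1},\qquad
\sqrt\lambda\,[\E(\theta|M^*,\DD)-\theta^*]=\frac{N_0}{Z_0},\\
\sqrt\lambda\,[\E(\theta|\DD)-\E(\theta|M^*,\DD)]=\frac{N_1-Z_1N_0/Z_0}{Z_0+Z_1}.
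\end{gathered}
\end{equation}

\medskip
\noindent Step 1: Prove part (i).
\medskip

If $M_j\supseteq M^*$, the bounded prior density gives $\int e^{-c\|t\|^2}\Pi(d\theta|M_j)\le C\lambda^{-d_j/2}$, and $d_j\ge d^*+1$ unless $M_j=M^*$. For any other model, $\|t\|^2\ge\lambda c_\theta^2$ on $\Theta_j$, so this integral is exponentially small in $\lambda$. Therefore $\int e^{-c\|t\|^2}d\nu_0=O(1)$ and $\int e^{-c\|t\|^2}d\nu_1=O(\lambda^{-1/2})$. Proposition \ref{key} with $k=0$ gives
\begin{equation}\label{upper}
\|N_0\|=O_p(1),\qquad Z_1+\|N_1\|=O_p(\lambda^{-1/2}).
\end{equation}

Write $\theta_t=\theta^*+t/\sqrt\lambda$. In the variable $t\in M^*$, the measure $e^{-\lambda R}d\nu_0$ has density $q_n(t)=\pi(\theta_t|M^*)e^{-\lambda R(\theta_t)}$, taken to be zero when $\theta_t\notin\Theta$. By (C1), (C3) and (C5),
\begin{equation}\label{qn}
q_n(t)\le Ce^{-3c\|t\|^2},\qquad q_n(t)\to q(t)=\pi(\theta^*|M^*)\,e^{-t^\top Vt/2}.
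\end{equation}
Proposition \ref{key} with $k=1$ gives $Z_0=\int q_n\,dt+O_p(\delta)$. By dominated convergence, $Z_0$ tends in probability to $\int q\,dt\in(0,\infty)$. Inserting this and \eqref{upper} into \eqref{ratios} gives both rates in part (i). Properties \ref{O1}--\ref{O3} follow by Theorem \ref{mix}.

\medskip
\noindent Step 2: Prove part (ii).
\medskip

We need a lower bound on $\|N_0\|$. The matrix $\mathcal V$ is symmetric and nonzero, so some unit vector $v$ has $v^\top\mathcal Vv\ne0$. Define the i.i.d.\ variables
\[
Y_{ni}=\lambda^{1/4}\int_{M^*}g(D_i,\theta_t)\,(v^\top t)\,q_n(t)\,dt,\qquad i=1,\ldots,n.
\]
Write $e^W=1+W+r_2(W)$ in the definition of $N_0$. Proposition \ref{key} with $k=2$ gives
\[
\frac{v^\top N_0}{\delta}=b_n+\xi_n,\qquad \xi_n=\frac1{\sqrt n}\sum_{i=1}^n(\E Y_{ni}-Y_{ni})+O_p(\delta),
\]
where $b_n=\delta^{-1}\int(v^\top t)\,q_n(t)\,dt$ is nonrandom.

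By (C6a) and \eqref{qn}, $|Y_{ni}|\le CG_n(D_i)$, so (C6b) supplies the Lindeberg condition. The bound $\lambda R\le C\|t\|^2$ gives $\E Y_{ni}=O(\lambda^{-3/4})$. Moreover,
\[
\E Y_{ni}^2=\iint\sqrt\lambda\,\E[g(D_1,\theta_t)g(D_1,\theta_s)]\,(v^\top t)(v^\top s)\,q_n(t)q_n(s)\,dt\,ds
\;\longrightarrow\;\pi(\theta^*|M^*)^2\,v^\top\mathcal Vv
\]
by (C4) and dominated convergence, since (C6a) bounds $\sqrt\lambda\,|\E[g(D_1,\theta_t)g(D_1,\theta_s)]|$ by $C(1+\|t\|)(1+\|s\|)$. The limit is nonnegative and nonzero; call it $\sigma^2$. The Lindeberg theorem now shows that $\xi_n$ converges in distribution to $N(0,\sigma^2)$.

The limit law is continuous, so the distribution functions converge uniformly. Its density is at most $1/(2\sigma)$. Hence, whatever the numbers $b_n$ are,
\[
\limsup_{n\to\infty}P(\|N_0\|\le\eta\delta)\le\limsup_{n\to\infty}P(|b_n+\xi_n|\le\eta)\le\eta/\sigma\qquad\text{for every }\eta>0 .
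\]
That is, $\delta/\|N_0\|=O_p(1)$. By \eqref{ratios} and Step 1,
\[
\frac{\|\E(\theta|\DD)-\E(\theta|M^*,\DD)\|}{\|\E(\theta|M^*,\DD)-\theta^*\|}
=O_p(\lambda^{-1/2})\,\frac{Z_0}{\|N_0\|}=O_p\big(n^{1/2}\lambda^{-5/4}\big),
\]
which is $o_p(1)$ because $n^{2/5}\prec\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{partial}]
On the incompatible models, $R_n\ge R_0+\gamma-\Delta_n$. On the set $\{R<R_0+\gamma/2\}$, which has positive prior probability, $R_n\le R_0+\gamma/2+\Delta_n$. Hence
\[
1-\pi(M^*|\DD)\le\frac{e^{-\lambda(\gamma/2-2\Delta_n)}}{\Pi(R<R_0+\gamma/2)}=o_p(1).
\]
Property \ref{O2} follows from the mixture bound in the proof of Theorem \ref{mix}.
\end{proof}

\subsection{A potential pitfall related to the positivity of $H$}\label{pitfall}

The following example is not needed for the proofs. It shows that $H(t,s)>0$ for all nonzero $t,s$, together with all the other conditions of \citet{jl19}, does not imply Property \ref{O4}.

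Take $\Theta=[-1,3]\times[-1,1]$ and $\theta^*=(1,0)^\top$. Give the three models equal probabilities and uniform priors. Let $D_i=\pm1$ be fair signs, and let
\[
g(D_i,\theta)=\min\{\|\theta-\theta^*\|^2,9\}+D_i\|\theta-\theta^*\|^{1/2}.
\]
On $\Theta$ we have $R(\theta)=\|\theta-\theta^*\|^2$, so (C1)--(C3) and (C5) hold in their original forms. The kernel is $H(t,s)=(\|t\|\,\|s\|)^{1/2}$, which is positive for nonzero arguments. Further,
\[
g^\circ(D_i,t)=\alpha_n(t)+D_i\beta(t),\qquad 0\le \alpha_n(t)\le3\lambda^{-1/4},\qquad \beta(t)=\frac{\|t\|^{1/2}}{1+\|t\|}.
\]
A constant envelope gives (C6). Condition (C7) holds because $\alpha_n\to0$ uniformly and $\beta$ is uniformly continuous. Condition (C8) holds because these functions lie in a fixed bounded subset of the span of $1$ and $D_i$, so that their covering numbers at radius $\epsilon$ are $O(\epsilon^{-2})$ under every probability measure.

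Both $R_n$ and the priors of the two models containing $\theta^*$ are symmetric about $\theta^*$. These two models therefore have posterior mean exactly $\theta^*$, and the right side of Property \ref{O4} is zero. The third model has positive posterior probability and sets the first coordinate to $0$. The first coordinate of $\E(\theta|\DD)$ is thus less than $1$, and the left side of Property \ref{O4} is positive for every sample. In this example $\mathcal V=0$, because $H$ is even in each argument.

\end{document}
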